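# AN ELEMENTARY SOLUTION OF THE DIRICHLET PROBLEM FOR THE LAGRANGIAN MONGE–AMPÈRE EQUATION

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Harvey and Lawson solved the Dirichlet problem for the Lagrangian Monge–Ampère operator on Gromov manifolds, in the homogeneous and inhomogeneous cases and for every branch. This paper proves these results together, using only calculus and linear algebra. The main point is a short proof of the Theorem on Sums without measure theory. One chooses a limiting Hessian which maximizes a determinant, and a Hopf barrier shows that it is block diagonal. This step replaces both Alexandrov's theorem and the Jensen–Słodkowski lemma.

**TABLE OF CONTENTS**

1. Introduction.
2. The Lagrangian Operator and its Branches.
3. Subsolutions on Gromov Manifolds.
4. An Elementary Proof of the Theorem on Sums.
5. Comparison.
6. Boundary Convexity and Barriers.
7. The Dirichlet Problem.

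## 1. Introduction.

The object of this paper is a short and complete proof of the existence and uniqueness theorems for the Lagrangian Monge–Ampère equation [HL₁, Theorems 11.1–11.3].

The setting is a *Gromov manifold* $X$, that is, a symplectic manifold of dimension $2n$ with a compatible almost complex structure and the resulting metric. A symmetric form $A$ on a tangent space has $N=2^n$ Lagrangian eigenvalues $\Lambda_1(A)\le\dots\le\Lambda_N(A)$. The least of them is the minimum trace of $A$ on a Lagrangian plane, and their product is the operator $\mathrm M_{\rm Lag}(A)$.

Suppose $\Omega\subset\subset X$ has a strictly Lagrangian plurisubharmonic defining function. The theorem of Harvey and Lawson says that
$$
\mathrm M_{\rm Lag}(\operatorname{Hess}u)=\psi,\qquad \Lambda_1(\operatorname{Hess}u)\ge0,\qquad u|_{\partial\Omega}=\varphi
$$
has exactly one continuous viscosity solution, for all continuous $\varphi$ and all continuous $\psi\geq 0$. The same holds for each branch $\Lambda_k(\operatorname{Hess}u)=0$. All of this is contained in Theorem 7.1 below.

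In [HL₁] these results are deduced from the general theory of [HL₂] and [HL₃]. (For the euclidean inhomogeneous case see also [CP].) That theory passes through jet-equivalence, local and global weak comparison, and asymptotic interiors, and Gårding's theory [G] supplies the ellipticity of the branches. Its analytic core is the Theorem on Sums of Crandall and Ishii [CI], [CIL].

The proofs of the Theorem on Sums known to me, including those in [CIL] and in the recent book [PR], rest on two results from measure theory, as does the alternative route in [HL₄]. One is Alexandrov's theorem that convex functions are twice differentiable almost everywhere. The other is the lemma of Jensen [J] and Słodkowski [S] that certain contact sets have positive measure. Together they produce a point where $u(x)+v(y)$ has a true Hessian, which is automatically block diagonal.

Section 4 shows that no such point is needed. If the Hessian of an upper test function for $u(x)+v(y)$ has a non-zero mixed block, then the test function lies above $u(x)+v(y)$ by a quadratic margin on an open cone. Hopf's barrier converts this margin into a better test function at a nearby point. An extremal limiting Hessian therefore has no mixed block. I have not found this argument in the literature.

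The rest of the proof is brief. One inequality (Proposition 2.4) takes the place of Gårding's theory and treats all branches and all $\psi\ge0$ at once. Comparison is then proved directly in normal coordinates, and existence follows by Perron's method. These last two steps adapt standard arguments, which are credited where they occur. They are written out in full, and no result from the papers above is assumed.

## 2. The Lagrangian Operator and its Branches.

Let $A$ be a real symmetric endomorphism of $\mathbf C^n=(\mathbf R^{2n},J)$, and put
$$
\mu(A)=\tfrac12\operatorname{tr}A,\qquad A^{\rm skew}=\tfrac12(A+JAJ).
$$
The symmetric map $A^{\rm skew}$ anticommutes with $J$. Hence it has an orthonormal eigenbasis $e_1,Je_1,\dots,e_n,Je_n$ with eigenvalues $\lambda_1,-\lambda_1,\dots,\lambda_n,-\lambda_n$, where $\lambda_1\ge\dots\ge\lambda_n\ge0$.

**Definition 2.1 ([HL₁]).** The **Lagrangian eigenvalues** $\Lambda_1(A)\le\dots\le\Lambda_N(A)$ are the $N=2^n$ numbers $\mu\pm\lambda_1\pm\dots\pm\lambda_n$, listed in increasing order. Set
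$$
\mathrm M_k=\Lambda_k\Lambda_{k+1}\cdots\Lambda_N,\qquad \mathrm M_{\rm Lag}=\mathrm M_1 .
$$

The $\Lambda_k$ are continuous, unitarily invariant, and positively homogeneous of degree one. They satisfy
$$
\Lambda_k(A+tI)=\Lambda_k(A)+nt,\qquad \Lambda_k(-A)=-\Lambda_{N+1-k}(A). \tag{2.1}
$$
An $n$-plane $W$ is **Lagrangian** if $JW=W^\perp$.

**Lemma 2.2.** *For all symmetric $A,B$ and all $k$,*
$$
\Lambda_1(B)=\min\{\operatorname{tr}(B|_W): W \text{ Lagrangian}\}, \tag{2.2}
$$
$$
\Lambda_k(A+B)\ \ge\ \Lambda_k(A)+\Lambda_1(B). \tag{2.3}
$$

**Proof.** Write $B^{\rm skew}=B_+-B_-$ in terms of its positive and negative parts. Both have trace $\tau=\sum_i\lambda_i(B)$, and $\Lambda_1(B)=\mu(B)-\tau$. If $W$ is Lagrangian, then
$$
\operatorname{tr}(B^{\rm skew}|_W)=\tfrac12\big(\operatorname{tr}(B|_W)-\operatorname{tr}(B|_{JW})\big)=\operatorname{tr}(B|_W)-\mu(B).
$$
The left side is at least $-\operatorname{tr}B_-=-\tau$, with equality on the span of $Je_1,\dots,Je_n$. This proves (2.2).

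For (2.3) we use a classical estimate for eigenvalues (cf. [B, Ch. III]). Let $\sigma_1\ge\dots\ge\sigma_{2n}$ denote ordinary eigenvalues, which are monotone by the min-max principle. The matrix $T=A^{\rm skew}+B_+$ dominates both $T'=A^{\rm skew}$ and $T''=(A+B)^{\rm skew}$. Therefore
$$
|\sigma_i(T')-\sigma_i(T'')|\le\big(\sigma_i(T)-\sigma_i(T')\big)+\big(\sigma_i(T)-\sigma_i(T'')\big).
$$
Summing over $i$ gives $2\sum_{i=1}^n|\lambda_i(A+B)-\lambda_i(A)|\le 2\tau$. So for each choice of signs, the number $\mu\pm\lambda_1\pm\dots\pm\lambda_n$ gains at least $\mu(B)-\tau$ when $A$ is replaced by $A+B$. The same is then true of the $k$-th smallest of these numbers. ∎

From now on $k$ is fixed and $d=N+1-k$. The next definition is the "canonical operator" (cf. [HL₁, Remark 3.9]), applied to each level set of $\mathrm M_k$.

**Definition 2.3.** For $s\ge0$, let $G(A,s)$ be the unique number $t\le\Lambda_k(A)$ such that
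$$
\prod_{j=k}^N\big(\Lambda_j(A)-t\big)=s .
$$

The product decreases strictly from $\infty$ to $0$ on $(-\infty,\Lambda_k(A)]$. Thus $G$ is well defined, and
$$
\begin{aligned}
G(A,s)\ge0&\iff \Lambda_k(A)\ge0\ \text{ and }\ \mathrm M_k(A)\ge s,\\
G(A,s)>0&\iff \Lambda_k(A)>0\ \text{ and }\ \mathrm M_k(A)> s .
\end{aligned}\tag{2.4}
$$
Also $G(A,0)=\Lambda_k(A)$, $\ G(0,s)=-s^{1/d}$, and $G(A+tI,s)=G(A,s)+nt$.

**Proposition 2.4. (The Basic Inequality).** *For all $A,B$ and all $s,s'\ge0$,*
$$
G(A+B,s')\ \ge\ G(A,s)+\Lambda_1(B)-|s-s'|^{1/d}. \tag{2.5}
$$
*In particular, $G$ is continuous, and it is nondecreasing in $A$.*

**Proof.** Put $t=G(A,s)$, $\ \delta=|s-s'|^{1/d}$ and $t'=t+\Lambda_1(B)-\delta$. For $j\ge k$, (2.3) gives
$$
\Lambda_j(A+B)-t'\ \ge\ (\Lambda_j(A)-t)+\delta,\qquad\text{where } \Lambda_j(A)-t\ge0.
$$
The product of the left sides is therefore at least $s+\delta^d\ge s'$. Hence $t'\le G(A+B,s')$. By (2.2) we have $\Lambda_1(B)\ge-n\|B\|$ for all $B$, and $\Lambda_1(B)\ge0$ for $B\ge0$. This gives the last assertions. ∎

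## 3. Subsolutions on Gromov Manifolds.

Let $X$ be a smooth manifold of dimension $2n$ with a riemannian metric and an orthogonal almost complex structure. Gromov manifolds are of this kind, and the closedness of the symplectic form will not be used. By unitary invariance, $\Lambda_k$ and $G$ are defined on symmetric forms on each $T_xX$. Local unitary frames show that they are continuous.

Fix a domain $\Omega\subset\subset X$ and a function $\psi\in C(\overline\Omega)$ with $\psi\ge0$. For $\theta$ of class $C^2$ write
$$
G[\theta](x)=G\big(\operatorname{Hess}_x\theta,\ \psi(x)\big),
$$
where $\operatorname{Hess}$ is the riemannian Hessian. By (2.5),
$$
G[\theta+\eta]\ \ge\ G[\theta]+\Lambda_1(\operatorname{Hess}\eta). \tag{3.1}
$$

**Definition 3.1.** Let $u,v:\overline\Omega\to\mathbf R$, and let $\theta$ range over $C^2$ functions defined near $x\in\Omega$.

(a) $u$ is a **subsolution** if it is upper semi-continuous and $G[\theta](x)\ge0$ whenever $u-\theta$ has a local maximum at $x$.

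(b) $v$ is a **supersolution** if it is lower semi-continuous and $G[\theta](x)\le0$ whenever $v-\theta$ has a local minimum at $x$.

(c) A **solution** is a function which is both a subsolution and a supersolution.

Since $G$ is monotone, a $C^2$ function with $G[\theta]\ge0$ is a subsolution. The maximum of two subsolutions is a subsolution, because a test function for the maximum at $x$ is a test function for one which attains it at $x$. The symmetric statements hold for supersolutions.

**Remark 3.2.** These are the viscosity solutions of [HL₁] and [HL₃]. By (2.4), the subequation $F=\{\Lambda_k\ge0,\ \mathrm M_k\ge\psi\}$ equals $\{G\ge0\}$. Its interior is $\{G>0\}$, since $G$ is continuous and increases strictly in the direction $I$. Thus (a) says that $u$ is $F$-subharmonic, and (b) says that $-v$ is subharmonic for the dual subequation. Smooth test functions give the same notions: replace $\theta$, in coordinates, by its second order Taylor polynomial $\pm\,\epsilon|\cdot-x|^2$, and let $\epsilon\to0$.

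For $k=1$ subsolutions are Lagrangian plurisubharmonic, by (2.2). For $\psi=0$ the solutions are the harmonics of the branch $\mathcal P_k(\mathrm{LAG})=\{\Lambda_k\ge0\}$.

One global hypothesis is needed:

**(H1)** *There is a smooth function $\chi$ near $\overline\Omega$ with $\Lambda_1(\operatorname{Hess}\chi)>0$ on $\overline\Omega$.*

In other words, $\chi$ is strictly Lagrangian plurisubharmonic. In $\mathbf C^n$ one can take $|z|^2$. We normalize $\chi$ so that $\chi\le0$ and $\Lambda_1(\operatorname{Hess}\chi)\ge1$ on $\overline\Omega$.

## 4. An Elementary Proof of the Theorem on Sums.

This section takes place in euclidean space.

**Definition 4.1.** A pair $(p,A)$ is an **upper jet** of $u$ at $x$ if $(p,A)=(D\theta(x),D^2\theta(x))$ for some $C^2$ function $\theta$ such that $u-\theta$ has a local maximum at $x$. A **limit jet** of $u$ is a limit of upper jets at points $x_i\to0$.

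By a diagonal argument, the set of limit jets is closed. The following lemma is the heart of the paper. The function $b$ in its proof is the barrier from Hopf's strong maximum principle [H].

**Lemma 4.2. (Extremal Jets are Block Diagonal).** *Let $w(x,y)=f(x)+g(y)$ be continuous near the origin of $\mathbf R^m\times\mathbf R^m$, and let $S$ be a symmetric $2m\times2m$ matrix. Set*
$$
\mathcal K=\{Z\le S:\ (0,Z)\text{ is a limit jet of }w\}.
$$
*If $Z\in\mathcal K$ maximizes $\det(S-Z)$ over $\mathcal K$, and this maximum is positive, then $Z$ is block diagonal.*

**Proof.** Put $P=S-Z$, which is positive definite. Suppose that the upper right block $C$ of $Z$ is not zero.

*The margin.* Choose upper jets $(p_i,Z_i)\to(0,Z)$ at points $z_i\to0$. After adding $I/i$ to $Z_i$, we have
$$
e_i(h):=w(z_i+h)-w(z_i)-p_i\cdot h-\tfrac12\,h\cdot Z_ih\ \le\ 0 \tag{4.1}
$$
for $|h|\le3r_i$, with suitable radii $0<r_i\to0$. Write $h=(h',h'')$, and let $C_i\to C$ be the upper right block of $Z_i$. Since $w$ is a sum, for $|h|\le3r_i$ we also have
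$$
e_i(h)=e_i(h',0)+e_i(0,h'')-h'\cdot C_ih''\ \le\ -h'\cdot C_ih''. \tag{4.2}
$$
Pick a unit vector $a=(a',a'')$ with $a'\cdot Ca''>0$. There are $\sigma\in(0,1)$ and $\kappa>0$ such that $h'\cdot C_ih''\ge\kappa$ whenever $|h-a|\le\sigma$ and $i$ is large.

*The barrier.* The shell $R=\{h:\sigma\le|h-a|\le2\}$ contains $0$ and lies in $\{|h|\le3\}$. Put
$$
b(h)=e^{-\beta|h-a|^2}-e^{-\beta}.
$$
For large $\beta>0$ we have, on all of $R$,
$$
\operatorname{tr}\big(P^{-1}D^2b(h)\big)=2\beta e^{-\beta|h-a|^2}\Big(2\beta\,(h-a)\cdot P^{-1}(h-a)-\operatorname{tr}P^{-1}\Big)>0 .
$$
The left side is the derivative of $\log\det(P+tD^2b(h))$ at $t=0$. Since $R$ is compact, we can fix $t\in(0,\kappa)$ so that
$$
P+tD^2b(h)>0\quad\text{and}\quad\det\big(P+tD^2b(h)\big)>\det P\qquad\text{for all }h\in R. \tag{4.3}
$$

*The better jet.* For large $i$ consider the function
$$
h\ \longmapsto\ r_i^{-2}e_i(r_ih)+t\,b(h)\qquad\text{on } R.
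$$
It vanishes at $h=0$. On the outer sphere it is negative, by (4.1) and the fact that $b<0$ there. On the inner sphere it is at most $-\kappa+t<0$, by (4.2) and the fact that $b<1$. Hence it attains its maximum at an interior point $h_i$ of $R$. This means that
$$
\big(p_i+r_iZ_ih_i-t\,r_iDb(h_i),\ \ Z_i-tD^2b(h_i)\big)
$$
is an upper jet of $w$ at $z_i+r_ih_i$.

Pass to a subsequence with $h_i\to h_\infty\in R$, and put $Z'=Z-tD^2b(h_\infty)$. Then $(0,Z')$ is a limit jet of $w$. By (4.3), $Z'\in\mathcal K$ and $\det(S-Z')>\det(S-Z)$. This is a contradiction. ∎

It remains to make sure that a maximizer exists. The sup-convolution does this, and it is used here as in [CIL, Appendix]. The result is the part of the Crandall–Ishii theorem that we need.

**THEOREM 4.3. (The Theorem on Sums).** *Let $u,v$ be real-valued and upper semi-continuous near $0\in\mathbf R^m$, and let $\Phi$ be $C^2$ near $(0,0)$. Suppose that $u(x)+v(y)-\Phi(x,y)$ has a local maximum at $(0,0)$. Then for each symmetric $S>D^2\Phi(0,0)$ there are limit jets $(p,A)$ of $u$ and $(q,B)$ of $v$ with*
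$$
\begin{pmatrix}A&0\\0&B\end{pmatrix}\le S .
$$

**Proof.** Subtracting affine functions, we may assume that $u$, $v$, $\Phi$ and $D\Phi$ vanish at the origin. Write $z=(x,y)$ and $Q(z)=\frac12z\cdot Sz$. By Taylor's theorem there are $c>0$ and a closed ball $Y$ about $0$ such that
$$
u(x)+v(y)\le Q(z)-2c|z|^2\qquad\text{on } Y\times Y.
$$
Choose $K>0$ so large that
$$
Q(z')-2c|z'|^2\ \le\ Q(z)-c|z|^2+K|z-z'|^2\qquad\text{for all } z,z'.
$$
(Expand the left side about $z$, and bound the term linear in $z'-z$ by $c|z|^2+\mathrm{const}\,|z'-z|^2$.) Define the continuous functions
$$
f(x)=\max_{x'\in Y}\{u(x')-K|x-x'|^2\},\qquad g(y)=\max_{y'\in Y}\{v(y')-K|y-y'|^2\},
$$
and put $w(z)=f(x)+g(y)$. Then $w(z)\le Q(z)-c|z|^2$ everywhere and $w(0)\geq 0$, so $w(0)=0$. Thus the set $\mathcal K$ of Lemma 4.2 contains $S-2cI$.

At every point $w$ is touched from below by a quadratic with Hessian $-2KI$. So every $Z\in\mathcal K$ satisfies $-2KI\le Z\le S$, and $\mathcal K$ is compact. By Lemma 4.2 it contains a block diagonal matrix, with blocks $A$ and $B$, say. Restricting test functions to the slices $y=\mathrm{const}$ and $x=\mathrm{const}$ shows that $(0,A)$ is a limit jet of $f$ and $(0,B)$ is a limit jet of $g$.

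Finally, suppose that $f-\theta$ has a local maximum, equal to $0$, at $x$. Let $x'$ attain the maximum which defines $f(x)$. The quadratic $u(x')-K|\cdot-x'|^2$ touches $\theta$ from below at $x$, so $x'=x+D\theta(x)/2K$. If $x$ and $D\theta(x)$ are small, then $x'$ is interior to $Y$, and for small $h$
$$
u(x'+h)-K|x-x'|^2\le f(x+h)\le\theta(x+h),
$$
with equality at $h=0$. Hence $(D\theta(x),D^2\theta(x))$ is an upper jet of $u$ at $x'$. It follows that $(0,A)$ is a limit jet of $u$. In the same way $(0,B)$ is a limit jet of $v$. ∎

## 5. Comparison.

We double the variables as in [CIL, §3]. Exponential charts are used for this purpose in [AFS]. Here they are built from a local unitary frame, as in the trivializations of [HL₂], so that no curvature or parallel transport enters.

**THEOREM 5.1. (Comparison).** *Assume* (H1). *If $u$ is a subsolution, $v$ is a supersolution, and $u\le v$ on $\partial\Omega$, then $u\le v$ on $\overline\Omega$.*

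**Proof.** Suppose not. Then for some $\epsilon>0$ the function $u+2\epsilon\chi-v$ has a positive maximum, attained at a point $x_0\in\Omega$. Take a closed coordinate ball $Y\subset\Omega$ about $x_0$ which carries a smooth unitary frame $e_1,\dots,e_{2n}$. Shrink $Y$ so that the function $\eta=2\epsilon\chi-|x-x_0|^4$ satisfies $\Lambda_1(\operatorname{Hess}\eta)\ge\epsilon$ on $Y$.

Replace $u$ by $u+\eta$. Now $x_0$ is the only maximum point of $u-v$ on $Y$, and by (3.1)
$$
G[\theta](x)\ge\epsilon\quad\text{whenever } u-\theta \text{ has a local maximum at } x\in\operatorname{Int}Y. \tag{5.1}
$$

Let $(x_j,y_j)$ maximize $u(x)-v(y)-j|x-y|^2$ on $Y\times Y$. Then
$$
(u-v)(x_0)+j|x_j-y_j|^2\ \le\ u(x_j)-v(y_j).
$$
The right side is bounded above, so $|x_j-y_j|\to0$. By semi-continuity every limit point of $(x_j)$ maximizes $u-v$ on $Y$, and the $\limsup$ of the right side is at most $(u-v)(x_0)$. Therefore
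$$
x_j,\,y_j\to x_0\qquad\text{and}\qquad j|x_j-y_j|^2\to0. \tag{5.2}
$$

For $x$ near $x_0$ and small $\xi\in\mathbf R^{2n}$, put $E_x(\xi)=\exp_x\big(\sum_i\xi_ie_i(x)\big)\in Y$. This is smooth in $(x,\xi)$, and each $E_x$ gives normal coordinates at $x$. In these coordinates $G[\theta]$ is a continuous function of $(\xi,D\theta,D^2\theta)$, which at $\xi=0$ equals $G(D^2\theta,\psi(x))$.

For large $j$ apply Theorem 4.3 to $u\circ E_{x_j}$ and $-v\circ E_{y_j}$, with
$$
\Phi_j(\xi,\zeta)=j\,|E_{x_j}(\xi)-E_{y_j}(\zeta)|^2,\qquad S=D^2\Phi_j(0,0)+\tfrac1jI .
$$
Call the resulting matrices $A_j$ and $B_j$. By continuity, (5.1) and the supersolution inequality pass to limit jets. Hence
$$
G\big(A_j,\psi(x_j)\big)\ge\epsilon,\qquad G\big(-B_j,\psi(y_j)\big)\le0. \tag{5.3}
$$

The map $\xi\mapsto E_{x_j}(\xi)-E_{y_j}(\xi)$ and its first two derivatives are $O(|x_j-y_j|)$ at $\xi=0$. So the Hessian of $\xi\mapsto\Phi_j(\xi,\xi)$ at $0$ is $O(j|x_j-y_j|^2)$. Evaluate the matrix inequality of Theorem 4.3 on vectors $(\xi,\xi)$ and use (5.2). This gives
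$$
A_j+B_j\le\delta_jI\qquad\text{with }\ \delta_j\to0 .
$$
Thus $\Lambda_1(-A_j-B_j)\ge-n\delta_j$, and (2.5) and (5.3) yield
$$
0\ \ge\ G\big(-B_j,\psi(y_j)\big)\ \ge\ \epsilon-n\delta_j-|\psi(x_j)-\psi(y_j)|^{1/d}.
$$
The right side tends to $\epsilon>0$, a contradiction. ∎

## 6. Boundary Convexity and Barriers.

Now let $\partial\Omega$ be smooth. A **defining function** is a smooth function $\rho$ near $\overline\Omega$ such that $\Omega=\{\rho<0\}$ and $d\rho\ne0$ on $\partial\Omega$. Put $\ell=\min\{k,N+1-k\}$. The boundary hypothesis is:

**(H2)** *There is a defining function $\rho$ with $\Lambda_\ell(\operatorname{Hess}\rho)>0$ on $\partial\Omega$.*

**Remark 6.1.** The standing assumption of [HL₁, §11] implies (H1) and (H2) for every $k$. It is given there in two forms. The first is that $\Omega$ has a strictly Lagrangian plurisubharmonic defining function. This function serves as both $\chi$ and $\rho$, since $\Lambda_\ell\ge\Lambda_1$.

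The second form is (H1) together with strict Lagrangian convexity of $\partial\Omega$. The latter means that $\operatorname{tr}(\operatorname{Hess}\rho|_W)>0$ for all Lagrangian planes $W$ tangent to $\partial\Omega$. Along $\partial\Omega$, the defining function $(e^{t\rho}-1)/t$ has Hessian $\operatorname{Hess}\rho+t\,d\rho\otimes d\rho$. By compactness, for large $t$ its trace is positive on every Lagrangian plane at every boundary point. This gives (H2).

**Lemma 6.2. (Barriers).** *Assume* (H1) *and* (H2), *and let $\varphi\in C(\partial\Omega)$ and $\epsilon>0$. There are a subsolution $w^-$ and a supersolution $w^+$, both continuous on $\overline\Omega$, with*
$$
\varphi-2\epsilon\ \le\ w^-\ \le\ \varphi\ \le\ w^+\ \le\ \varphi+2\epsilon\qquad\text{on }\partial\Omega .
$$

**Proof.** Choose $h\in C^\infty(X)$ with $|h-\varphi|\le\epsilon$ on $\partial\Omega$, and a constant $C$ exceeding both $\max|\varphi|$ and $\max\psi^{1/d}$. For $t>0$ put
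$$
w^-=\max\{h-\epsilon+t\rho,\ C\chi-C\},\qquad w^+=\min\{h+\epsilon-t\rho,\ C\}.
$$
The boundary inequalities hold. Since $G[0]=-\psi^{1/d}$, the constant $C$ is a supersolution, and $C\chi-C$ is a subsolution by (3.1).

Choose $\delta>0$ so that $\Lambda_\ell(\operatorname{Hess}\rho)\ge\delta$ on the collar $\{x\in\overline\Omega:\rho(x)\ge-\delta\}$. By (2.5) and (2.1) there is a constant $C'$, independent of $t$, such that on this collar
$$
\begin{aligned}
G[h+t\rho]&\ \ge\ t\Lambda_k(\operatorname{Hess}\rho)-C'\ \ge\ t\delta-C',\\
G[h-t\rho]&\ \le\ -t\Lambda_{N+1-k}(\operatorname{Hess}\rho)+C'\ \le\ -t\delta+C'.
\end{aligned}
$$
Take $t>C'/\delta$ so large that $w^-=C\chi-C$ and $w^+=C$ on $\{\rho\le-\delta/2\}$. Then, near each point of $\Omega$, the function $w^-$ is a smooth subsolution or the maximum of two. Likewise $w^+$ is a smooth supersolution or the minimum of two. ∎

## 7. The Dirichlet Problem.

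We finish with Perron's method, in the form due to Ishii [I] (see also [CIL, §4]).

**THEOREM 7.1. (The Dirichlet Problem).** *Let $\Omega\subset\subset X$ be a domain with smooth boundary, let $1\le k\le2^n$, and assume* (H1) *and* (H2). *Let $\varphi\in C(\partial\Omega)$, and let $\psi\in C(\overline\Omega)$ with $\psi\ge0$. Then there is exactly one $u\in C(\overline\Omega)$ such that*

(1) *$u$ is a viscosity solution of $\ \mathrm M_k(\operatorname{Hess}u)=\psi,\ \ \Lambda_k(\operatorname{Hess}u)\ge0\ $ on $\Omega$, and*

(2) *$u=\varphi$ on $\partial\Omega$.*

**Proof.** Uniqueness follows from Theorem 5.1.

For existence, let $\mathcal F$ be the family of subsolutions which are $\le\varphi$ on $\partial\Omega$, and let $u$ be its pointwise supremum. Denote by $u^*$ and $u_*$ the upper and lower semi-continuous envelopes of $u$ on $\overline\Omega$. The barriers of Lemma 6.2 satisfy $w^-\in\mathcal F$ and, by Theorem 5.1, $w\le w^+$ for all $w\in\mathcal F$. Hence $w^-\le u_*\le u^*\le w^+$. Letting $\epsilon\to0$ gives
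$$
u_*=u^*=\varphi\qquad\text{on }\partial\Omega. \tag{7.1}
$$

*The function $u^*$ is a subsolution.* Suppose $u^*-\theta$ has a local maximum at $x\in\Omega$. After adding a constant and $|\cdot-x|^4$ to $\theta$, we may assume that this maximum is $0$ and is strict on a closed coordinate ball $Y\subset\Omega$ about $x$. Choose $x_i\to x$ and $w_i\in\mathcal F$ with $w_i(x_i)\to u^*(x)$. Let $y_i$ maximize $w_i-\theta$ on $Y$. Then
$$
(u^*-\theta)(y_i)\ \ge\ (w_i-\theta)(y_i)\ \ge\ (w_i-\theta)(x_i)\ \to\ 0,
$$
so $y_i\to x$. Thus $G[\theta](y_i)\ge0$ for large $i$, and therefore $G[\theta](x)\ge0$. By (7.1) it follows that $u^*\in\mathcal F$, so $u=u^*$.

*The function $u_*$ is a supersolution.* Suppose $u_*-\theta$ has a local minimum at $x\in\Omega$ and $G[\theta](x)>0$. As before, we may assume that this minimum is $0$ and is strict on a closed ball $Y\subset\Omega$ about $x$. We may also assume that $G[\theta]>0$ on $Y$. For small $\delta>0$ we have $\theta+\delta<u_*\le u$ near $\partial Y$. So the function equal to $\max\{u,\theta+\delta\}$ on $Y$, and to $u$ elsewhere, belongs to $\mathcal F$. Hence $u\ge\theta+\delta$ on $Y$, which contradicts $u_*(x)=\theta(x)$.

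Theorem 5.1 and (7.1) now give $u^*\le u_*$. Thus $u$ is continuous, and it satisfies (1) and (2). ∎

**Note 7.2.** By Remarks 3.2 and 6.1, Theorem 7.1 contains the three theorems of [HL₁, §11]:

- the homogeneous problem (Theorem 11.1) is the case $k=1$, $\psi=0$;
- the inhomogeneous problem (Theorem 11.2) is the case $k=1$;
- the problem for the branches (Theorem 11.3) is the case $\psi=0$.

**Note 7.3.** Theorem 7.1 also covers the weaker boundary convexity and the inhomogeneous branches discussed in Notes 11.4 and 11.5 of [HL₁], provided that (H1) is retained. Those notes do not list (H1), but the general comparison theorem behind them [HL₃, Theorem 2.11] requires a hypothesis of this kind. No claim is made here without it.

## References

[AFS] D. Azagra, J. Ferrera and B. Sanz, *Viscosity solutions to second order partial differential equations on Riemannian manifolds*, J. Differential Equations **245** (2008), 307–336. ArXiv:math/0612742.

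[B] R. Bhatia, Matrix Analysis, Graduate Texts in Math. 169, Springer, New York, 1997.

[CP] M. Cirant and K. R. Payne, *On viscosity solutions to the Dirichlet problem for elliptic branches of inhomogeneous fully nonlinear equations*, Publ. Mat. **61** (2017), 529–575.

[CI] M. G. Crandall and H. Ishii, *The maximum principle for semicontinuous functions*, Differential Integral Equations **3** (1990), 1001–1014.

[CIL] M. G. Crandall, H. Ishii and P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. **27** (1992), 1–67.

[G] L. Gårding, *An inequality for hyperbolic polynomials*, J. Math. Mech. **8** (1959), 957–965.

[HL₁] F. R. Harvey and H. B. Lawson, Jr., *Lagrangian potential theory and a Lagrangian equation of Monge-Ampère type*, Surveys in Differential Geometry XXII. ArXiv:1712.03525.

[HL₂] ———, *Dirichlet duality and the nonlinear Dirichlet problem on Riemannian manifolds*, J. Differential Geom. **88** (2011), 395–482.

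[HL₃] ———, *The inhomogeneous Dirichlet problem for natural operators on manifolds*, ArXiv:1805.11121.

[HL₄] ———, *The AE Theorem and addition theorems for quasi-convex functions*, ArXiv:1309.1770.

[H] E. Hopf, *Elementare Bemerkungen über die Lösungen partieller Differentialgleichungen zweiter Ordnung vom elliptischen Typus*, Sitzungsber. Preuss. Akad. Wiss. **19** (1927), 147–152.

[I] H. Ishii, *Perron's method for Hamilton–Jacobi equations*, Duke Math. J. **55** (1987), 369–384.

[J] R. Jensen, *The maximum principle for viscosity solutions of fully nonlinear second order partial differential equations*, Arch. Rational Mech. Anal. **101** (1988), 1–27.

[PR] K. R. Payne and D. F. Redaelli, A Primer on Semiconvex Functions in General Potential Theories, Lecture Notes in Math. 2371, Springer. ArXiv:2303.14477.

[S] Z. Słodkowski, *The Bremermann–Dirichlet problem for $q$-plurisubharmonic functions*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) **11** (1984), 303–326.
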